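\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathsf{H}}
\newcommand{\Hfin}{\mathsf{H}_{<\omega}}
\newcommand{\Hinf}{\mathsf{H}_{\infty}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\EAset}{\mathsf{EA}^{\mathsf{set}}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\Vb}{\overline{\mathsf{V}}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\Nmb}{\mathsf{Nmb}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Conp}{\mathsf{Con}^{\mathsf{pred}}}
\newcommand{\Dp}{\Delta_0^{\mathsf{pred}}}
\newcommand{\Pp}{\Pi_1^{\mathsf{pred}}}
\newcommand{\NAT}{\mathcal{NAT}}
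\newcommand{\CRD}{\mathcal{CRD}}

\begin{document}
\title{A set theory with an axiom of infinity\\ that proves its own consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pakhomov's set theory $\Hfin$ proves its own Hilbert-style consistency, and each of its finite subtheories has a finite model. We show that a natural theory can have the first property without the second. We replace the infinitely many existence axioms of $\Hfin$ by Dedekind's axiom that the universe is infinite, and allow the new function symbol in Separation. The resulting theory $\Hinf$ contains $\Hfin$ and proves its own consistency, and so do all its large enough finite subtheories. No axiom is self-referential.

The consistency statement may range over all finite cardinals up to a fixed number of levels below the top of the universe, and not just over finite ordinals. In this form $\Hfin$ does not prove its own consistency.

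We also determine exactly which theories can escape G\"odel's second incompleteness theorem. Up to elementary changes of arithmetization, a theory has a consistent extension proving its own consistency iff there is a constant $c$ such that no proof below a tower of twos of height $n$ establishes the existence of a tower of height greater than $n+c$.
\end{abstract}

\section{Introduction}
G\"odel's second incompleteness theorem (G2) \cite{God31} reaches very weak theories. Pudl\'ak \cite{Pud85} showed that no consistent c.e.\ theory interprets Robinson's arithmetic $\mathsf{Q}$ together with its own Hilbert-style consistency; see \cite{Vis26} for a recent discussion. Solovay observed that addition and multiplication may even be partial, provided that successor is total (see \cite{Wil01,Sve07}). This paper is about what happens below that line.

Willard \cite{Wil01,Wil06} constructed arithmetics with a partial successor that do prove their own Hilbert-style consistency. They have an axiom, obtained by diagonalization, which asserts it. Pakhomov \cite{Pak19} found an example free of self-reference. His theory $\HH$ has the membership predicate, a unary function $\Vb$, and the axioms
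\begin{enumerate}
\item $x=y\leftrightarrow\forall z(z\in x\leftrightarrow z\in y)$ (Extensionality);
\item $\exists y\forall z(z\in y\leftrightarrow z\in x\land\varphi(z))$, for $y$ not free in $\varphi$ (Separation);
\item $y\in\Vb(x)\leftrightarrow(\exists z\in x)(y\subseteq\Vb(z))$ (Defining Axiom for $\Vb$).
\end{enumerate}
Thus $\Vb(x)$ is the first level of the cumulative hierarchy that includes $x$. The theory $\Hfin$ adds, for each $n$, an axiom $\exists x\,\Nmb_n(x)$ saying that the von Neumann ordinal $n$ exists. The main theorem of \cite{Pak19} is that $\HH$ proves the consistency of $\Hfin$, with finite ordinals serving as G\"odel numbers.

That theorem has two limitations. First, its proof depends on the fact that any finitely many axioms of $\Hfin$ hold in a finite level $\VV_n$. Second, ordinals are scarce. Put $2^y_0=y$ and $2^y_{n+1}=2^{2^y_n}$. A universe $\VV_n$ has $2^0_n$ elements but only $n$ ordinals, so the consistency statement ignores almost all proofs that could be coded in it.

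We remove the first limitation and reduce the second to a fixed number of levels. The theory $\Hinf$ has one more unary function $\sss$. Its axioms are 1--3, with $\varphi$ ranging over all formulas of the larger language, and
\begin{enumerate}
\item[4.] $(\sss(x)=\sss(y)\to x=y)\land(\exists u\,(\sss(u)=y)\leftrightarrow\exists z\,(z\in y))$ (Infinity).
\end{enumerate}
So $\sss$ is a bijection from the universe onto the class of non-empty sets. The axiom makes the universe Dedekind-infinite; it does not assert that there is an infinite set. The theory $\Hinf$ is true in $\VV_\omega$ and proves all axioms of $\Hfin$.

Our first result, Theorem \ref{main}, is that $\HH$ proves the consistency of $\Hinf$, even if the axioms of $\Hfin$ are added to it. This contains Pakhomov's theorem. It also yields finitely axiomatized theories that have no finite models and prove their own consistency. Moreover, the consistency of $\Hinf$ is provable when G\"odel numbers are finite cardinals. In a universe $\VV_n$ this statement covers the numbers up to $2^0_{n-c}$, for a constant $c$. The corresponding statement for $\Hfin$ is unprovable in $\Hfin$ (Corollary \ref{Hfin_fails}).

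Once finite models are seen not to be the reason for the failure of G2, one wants to know what the reason is. Our second result, Theorem \ref{characterization}, answers this for every elementarily axiomatized theory with a given system of numbers. Call such a theory \emph{slow} if for some $c$ no proof with G\"odel number at most $2^0_n$ shows that $2^0_{n'}$ exists for an $n'>n+c$. We prove that a theory has a consistent extension proving its own consistency iff it is slow. Here consistency statements that are equivalent in elementary arithmetic $\EA$ are not distinguished.

The idea of the consistency proof is as follows. Suppose that a proof of contradiction from $\Hinf$ has length $L$. Take a level $\VV_j$ whose size is at least doubly exponential in $L$. No function on $\VV_j$ satisfies Infinity, but finite partial injections behave as if they were parts of one. We use them to give partial truth values to the formulas of the proof, in such a way that no line is ever false. Every object involved has elementary size. Hence $\EA$ proves $\Con(\Hinf)$, and conservation results carry this over to $\HH$.

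The method of partial injections comes from the lower bounds for the pigeonhole principle due to Ajtai \cite{Ajt94}, Pitassi, Beame and Impagliazzo \cite{PBI93}, and Kraj\'\i\v{c}ek, Pudl\'ak and Woods \cite{KPW95}. The suggestion to bring Ajtai's theorem into the study of self-verifying theories is Pudl\'ak's, and Buss made a similar one; both are reported in \cite[Section~1]{Wil16}. Willard's response \cite[Section~6]{Wil06} is a system in which finitely many axioms yield arbitrarily large numbers, but it is again self-referential. His later proposal \cite{Wil16} is self-referential too, and its consistency is left as a conjecture.

The closest predecessor of our second result is also in \cite{Wil06}. There Willard shows that constants growing by doubling are compatible with self-verification and constants growing by squaring are not. His result is on a finer scale than ours, since it fixes the G\"odel numbering, but it concerns particular families of axioms. Our proof uses his ``I am consistent'' axiom in one direction. In the other it uses a bounded G\"odel sentence, in the spirit of the Friedman--Pudl\'ak theorem on finitistic consistency \cite{Pud86}.

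\section{Theory $\Hinf$ and its arithmetic}
\subsection{Theories $\HH$ and $\Hinf$}
The \emph{predicate-only} language of arithmetic has the predicates $x=y$, $x\le y$, $S(x)=y$, $x+y=z$, $xy=z$ and $2^x=y$. In a $\Dp$ formula every quantifier is bounded by a variable, and a $\Pp$ sentence is the universal closure of such a formula. All our theories have a finite language and come with an elementary definition of their axioms. We write $\Conp(T)$ for a $\Pp$ form of the Hilbert-style consistency statement $\Con(T)$. As in \cite[Section~4]{Pak19}, the G\"odel numbering is any one that $\EA$ handles in the usual way and in which the number of a proof is at least twice the length of each of its formulas.

In $\HH$, let $\mathsf{HF}$ be the union of the finite levels. Let $\VV^{-0}$ be the class of all sets, and $\VV^{-(r+1)}$ the class of elements of members of $\VV^{-r}$. On $\VV^{-r}$ the power set operation $\mathcal{P}$ can be applied $r$ times. The theory $\EAset$ has the symbols $\in,\mathcal{P},\Vb$. Its axioms are Extensionality, the defining axioms for $\mathcal{P}$ and $\Vb$, and Separation and adduction induction for bounded formulas. We use the following results of \cite{Pak19}.
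\begin{enumerate}
\item[(P1)] $\HH$ proves that $\Vb(x)$ includes $x$, is transitive and is closed under subsets, and that any two sets $\Vb(x),\Vb(y)$ are equal or one belongs to the other (Lemmas 3.1 and 5.1 there).
\item[(P2)] Cardinal arithmetic interprets $\EA$ in $\EAset$, with operations whose graphs are given by bounded formulas. With Ackermann's interpretation of $\EAset$ in $\EA$ it forms a bi-interpretation (Proposition 3.6 and Theorem 3.7).
\item[(P3)] In a model of $\HH$, the members of $\mathsf{HF}$ that lie in $\VV^{-r}$ for all standard $r$ form a model of $\EAset$, if there are any (proof of Lemma 5.2).
\item[(P4)] Let $\NAT$ be the translation of the predicate-only language into $\HH$ given by finite ordinals. Let $2\mathcal{S}$ be the class of $x$ such that $2^0_{\lfloor x/2\rfloor}$ exists. If $\varphi$ is $\Pp$ and $\EA$ proves its relativization to $2\mathcal{S}$, then $\HH\vdash\NAT(\varphi)$ (Corollary 5.3).
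\end{enumerate}

The structure $(\VV_\omega,\in,\Vb)$ becomes a model of $\Hinf$ if $\sss$ sends each set to the next one in Ackermann's enumeration.

\begin{lem}\label{contains}
Some finite subtheory of $\Hinf$ proves $\exists x\,\Nmb_n(x)$ for every $n$. In particular, $\Hinf$ contains $\Hfin$.
\end{lem}
\begin{proof}
The theory $\HH$ proves that for every $a$, either $a\cup\{a\}$ exists or all sets are subsets of $\Vb(a)$. Indeed, if $x\not\subseteq\Vb(a)$, then (P1) gives $\Vb(a)\in\Vb(x)$. So $a\in\Vb(x)$ and $a\subseteq\Vb(x)$, and we separate $a\cup\{a\}$ from $\Vb(x)$.

Take a finite subtheory that proves this statement and the existence of $\emptyset$, and contains axioms 1, 3 and 4. Suppose that $\Nmb_n(a)$ holds in one of its models. By axioms 1 and 3 and induction on $n$, the set $\Vb(a)$ has finitely many subsets. The model is infinite by axiom 4, so $a\cup\{a\}$ exists.
\end{proof}

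\subsection{Number systems}\label{number_systems}
The theory $\EA$ is finitely axiomatizable \cite[Chapter~V]{HP93}, and in the predicate-only language it is axiomatized by $\Pp$ sentences and the totality of $2^x$. So we can fix a $\Pp$ theorem $\BB$ of $\EA$ such that $\BB+\forall x\exists y\,(2^x=y)$ axiomatizes $\EA$.

We may include in $\BB$ any finitely many $\Pp$ theorems of $\EA$. We let it say that $\le$ is a discrete linear order with a least element and successor relation $S$, and that the operations are partial functions. It also contains their recursion equations, in the form
$$S(y)=y'\to\bigl(x+y'=z\leftrightarrow(\exists z'\le z)(x+y=z'\land S(z')=z)\bigr)$$
and its analogues. Finally, it says that the operations are monotone with downward closed domains, and contains the few facts about addition and binary digits used in Section \ref{examples}. Note that $\BB$ allows a greatest number.

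A \emph{number system} of a theory $T$ is an interpretation $I$ of $\BB$ in $T$. We use the following formulas.
\begin{itemize}
\item $\nu_m(x)$ says that $x$ is the number $m$. Here $\nu_0(x)$ is $(\forall y\le x)(y=x)$ and $\nu_{m+1}(x)$ is $(\exists y\le x)(\nu_m(y)\land S(y)=x)$.
\item $\Ex_k(x)$ says that $2^x_k$ exists, using $k$ existential quantifiers.
\item $\EE_n$ is $\exists x\,(\nu_0(x)\land\Ex_n(x))$; it says that $2^0_n$ exists.
\item If $\varphi$ is $\forall\vec x\,\delta(\vec x)$ with $\delta\in\Dp$, then $\varphi^{-k}$ is $\forall\vec x\,(\bigwedge_i\Ex_k(x_i)\to\delta(\vec x))$.
\end{itemize}
Up to prenexing, $\varphi^{-k}$ is again $\Pp$, and it is equivalent to $\varphi$ in $\EA$. The next lemma is a variant of Parikh's argument \cite{Par71}.

\begin{lem}\label{transfer}
Let $\varphi,\psi$ be $\Pp$ sentences with $\EA\vdash\varphi\to\psi$. For every $k$ there is $l$ such that $\BB\vdash\varphi^{-k}\to\psi^{-l}$.
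\end{lem}
\begin{proof}
Otherwise compactness gives a model of $\BB+\varphi^{-k}$ with a counterexample to $\psi$ whose components satisfy every $\Ex_l$. The elements satisfying every $\Ex_l$ form an initial segment closed under $2^x$. This segment satisfies $\BB$ and $\varphi$, hence $\EA+\varphi$. But it contains the counterexample to $\psi$.
\end{proof}

We call $T$ \emph{self-verifying} for $I$ if $T\vdash I(\Conp(T)^{-k})$ for some $k$. By Lemma \ref{transfer}, this property does not change if $\Conp(T)$ is replaced by an $\EA$-equivalent $\Pp$ sentence. Pakhomov's theorem is an instance with $k=0$.

\begin{lem}\label{completeness}
Fix $\delta\in\Dp$. Provably in $\EA$, the following formulas have $\BB$-proofs, with G\"odel numbers bounded by an elementary function of $m,m_1,\dots,m_q,c$:
\begin{enumerate}
\item[(a)] $\nu_0(x)\lor\dots\lor\nu_{m-1}(x)\lor(\exists y\le x)\,\nu_m(y)$;
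\item[(b)] $\bigwedge_i\nu_{m_i}(x_i)\to\delta(x_1,\dots,x_q)$, if $\delta(m_1,\dots,m_q)$ is true;
\item[(c)] $\EE_{n+c}\leftrightarrow\exists y\,(\nu_m(y)\land\Ex_c(y))$, if $m=2^0_n$;
\item[(d)] $y\le x\land\Ex_c(x)\to\Ex_c(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (a) and (b) are the usual formalized completeness for bounded formulas, conditional on the existence of the numbers involved. We obtain (a) by induction on $m$. For atomic and negated atomic formulas, (b) follows by induction from the recursion equations. A bounded quantifier reduces to finitely many cases, because $\nu_m(x)$ implies that the elements $\le x$ are exactly those defined by $\nu_0,\dots,\nu_m$.

By (a), (b) and functionality, $\BB$ proves $\nu_a(x)\to(2^x=y\leftrightarrow\nu_{2^a}(y))$. Applying this $n$ times gives (c). Item (d) is $c$ applications of monotonicity. Each construction is a recursion with an elementary bound, so it is available in $\EA$.
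\end{proof}

\subsection{Ordinal and cardinal arithmetic in $\HH$}
By (P4), $\NAT$ is a number system of $\HH$. We need a second one. A bounded formula of $\EAset$ makes sense in $\HH$ for arguments in $\VV^{-r}$, once $r$ exceeds the number of occurrences of $\mathcal{P}$ in it.

\begin{lem}\label{set_transfer}
If $\EAset$ proves a bounded formula $\varphi(\vec x)$, then for all large $r$ the theory $\HH$ proves $\varphi(\vec x)$ for all $\vec x\in\mathsf{HF}\cap\VV^{-r}$.
\end{lem}
\begin{proof}
Otherwise, by compactness, some model of $\HH$ has a counterexample in $\mathsf{HF}$ that lies in every $\VV^{-r}$. Since $\varphi$ is bounded, it remains a counterexample in the model of $\EAset$ given by (P3).
\end{proof}

Fix bounded formulas for ``$x$ is a cardinal'' and for the predicates of cardinal arithmetic. Cardinals in \cite{Pak19} consist of sets of least possible rank, so we may include the conjunct $x\subseteq\Vb(y)$ in the formula for $x\le y$. Then $\Dp$ formulas translate to bounded ones. By (P2) and Lemma \ref{set_transfer} we can fix $r$ such that $\HH$ proves that the cardinals in $\mathsf{HF}\cap\VV^{-r}$ satisfy $\BB$. From now on $\CRD$ denotes the translation with this domain. The domain is non-empty in $\Hfin$ and in $\Hinf$, so $\CRD$ is a number system of both.

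In a level $\VV_n$ the numbers of $\NAT$ are $0,\dots,n-1$. For large $n$, those of $\CRD$ are the numbers up to $2^0_{n-c}$, where $c$ is a constant.

\section{Partial injections}\label{matchings}
This section takes place in $\EA$. It gives a form of the switching lemma of \cite{PBI93,KPW95}, proved by Razborov's encoding method \cite{Raz95} as adapted to matchings in \cite{Bea94,UF96}. We include the proof because we need to know that $\EA$ suffices for it.

Fix a finite set of \emph{pigeons} and a set of \emph{holes} with one element fewer. Pigeons and holes are called \emph{vertices}, and we regard the two kinds as disjoint. A \emph{matching} is a partial injection from pigeons to holes, viewed as a set of pairs. Two matchings are \emph{compatible} if their union is a matching. A vertex is \emph{free} in a matching that does not cover it.

Fix also an even number $t=2h\ge2$. A \emph{value over} a matching $\rho$ is a partial function $f$ from the matchings $\alpha\supseteq\rho$ to $\{0,1\}$ such that:
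\begin{enumerate}
\item[(V1)] if $f(\alpha)$ is defined and $\beta\supseteq\alpha$, then $f(\beta)=f(\alpha)$;
\item[(V2)] if $f(\alpha)$ is defined, then so is $f(\rho\cup\beta)$ for some $\beta\subseteq\alpha$ with $|\beta|\le t$;
\item[(V3)] if $\alpha\supseteq\rho$ has at least $t$ free holes, then $f(\beta)$ is defined for some $\beta\supseteq\alpha$ with $|\beta\setminus\alpha|\le t$.
\end{enumerate}
A value $f$ is a \emph{join} of a family of values $f_i$ if, for all $\alpha\supseteq\rho$,
$$f(\alpha)=1\ \Rightarrow\ f_i(\alpha)=1\text{ for some }i,\qquad f(\alpha)=0\ \Rightarrow\ f_i(\alpha)=1\text{ for no }i.$$
If $\rho'\supseteq\rho$, then values and joins over $\rho$ restrict to values and joins over $\rho'$.

\begin{lem}\label{switching}
Let $\rho$ have $n$ free holes, and let $\ell\ge16t$ and $n\ge\ell^6$. Fix a family of values over $\rho$. Among the matchings $\rho'\supseteq\rho$ with exactly $\ell$ free holes, the fraction of those over which the family has no join is at most $\ell^{-h}$.
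\end{lem}
\begin{proof}
A \emph{term} is a matching $C$ compatible with $\rho$ such that $|C|\le t$ and $f_i(\rho\cup C)=1$ for some $i$. Fix an order on the terms and an order on all pairs.

Given $\rho'$, define $f$ on its extensions as follows. Put $f(\alpha)=1$ if $\alpha$ includes a term. Put $f(\alpha)=0$ if there is $\beta\subseteq\alpha$ with $|\beta|\le t$ such that $\rho'\cup\beta$ is incompatible with every term. The two cases exclude each other, and (V1) and (V2) hold. By (V1) and (V2) for the $f_i$, we have $f(\alpha)=1$ iff some $f_i(\alpha)=1$. So $f$ is a join unless (V3) fails. In that case call $\rho'$ \emph{bad}.

Let $\rho'$ be bad. Choose $\tau\supseteq\rho'$ with at least $t$ free holes such that $f$ is undefined on all extensions of $\tau$ by at most $t$ pairs. We construct terms $C_i$ and matchings $\sigma_i,\pi_i$, starting with $\pi_0=\emptyset$. At the start of stage $i$, the matching $\pi_{i-1}$ is compatible with $\tau$, covers all vertices of $\sigma_1,\dots,\sigma_{i-1}$, and satisfies
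$$|\pi_{i-1}|\le2(|\sigma_1|+\dots+|\sigma_{i-1}|)<t.$$
Then $f(\tau\cup\pi_{i-1})$ is undefined, and hence so is $f(\rho'\cup\pi_{i-1})$. Therefore some term is compatible with $\rho'\cup\pi_{i-1}$, and no term is included in it. Let $C_i$ be the first compatible term and put
$$\sigma_i=C_i\setminus(\rho'\cup\pi_{i-1})\ne\emptyset.$$
The vertices of $\sigma_i$ are free in $\rho'\cup\pi_{i-1}$. If $|\sigma_1|+\dots+|\sigma_i|\ge h$, we stop. Otherwise we extend $\pi_{i-1}$ to $\pi_i$ by covering the vertices of $\sigma_i$ one at a time, skipping those already covered. If $\tau$ covers the vertex, we add its pair from $\tau$. If not, we pair it with a vertex that is free both in $\tau$ and in the matching built so far. There is such a vertex because fewer than $t$ pairs have been added. This restores the conditions for stage $i+1$.

Suppose we stop at stage $j$, and let $u=|\sigma_1|+\dots+|\sigma_j|\ge h$. The set $\rho^*=\rho'\cup\sigma_1\cup\dots\cup\sigma_j$ is a matching with $\ell-u$ free holes. For each pair of each $\sigma_i$, in order, we record
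\begin{enumerate}
\item its position in $C_i$;
\item whether it is the last pair of $\sigma_i$;
\item if $i<j$, the partners of its two vertices under $\pi_i$.
\end{enumerate}
A partner in item 3 is free in $\rho'\cup\pi_{i-1}$, so it does not occur in an earlier $\sigma$. It is covered by $\pi_i$, so it does not occur in a later one. Hence it is a vertex of $\sigma_i$ or is free in $\rho^*$. At most $\ell+1$ pigeons and $\ell$ holes are of this kind, and we record the partner by its position among them. Thus for given $u$ there are at most $(2t(\ell+1)^2)^u$ lists of records.

We can recover $\rho'$ from $\rho^*$ and the list. Suppose we know $\sigma_1,\dots,\sigma_{i-1}$ and $\pi_{i-1}$. Then we know the matching
$$\rho'\cup\pi_{i-1}\cup\sigma_i\cup\dots\cup\sigma_j=\bigl(\rho^*\setminus(\sigma_1\cup\dots\cup\sigma_{i-1})\bigr)\cup\pi_{i-1}.$$
It includes both $C_i$ and $\rho'\cup\pi_{i-1}$, so $C_i$ is the first term compatible with it. The records now give $\sigma_i$ and then $\pi_i$. At the end we remove all the $\sigma_i$ from $\rho^*$.

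The number of extensions of $\rho$ with $q$ free holes is $M_q=\binom nq\frac{(n+1)!}{(q+1)!}$. For $1\le q\le\ell$,
$$\frac{M_{q-1}}{M_q}=\frac{q(q+1)}{n-q+1}\le\frac{(\ell+1)^2}{n-\ell}.$$
Since $(\ell+1)^4\le2\ell^4$, $n-\ell\ge\ell^6/2$ and $16t\le\ell$, the fraction of bad matchings is at most
$$\sum_{h\le u\le\ell}\left(\frac{2t(\ell+1)^4}{n-\ell}\right)^{u}\le\sum_{h\le u\le\ell}(2\ell)^{-u}\le\ell^{-h}.$$
All sets counted here have elementary size in the number of pigeons and $t$, and the encoding is elementary. So the argument is formalizable in $\EA$.
\end{proof}

\section{Consistency proof}
Inside $\EA$ we understand $\VV_j$ through Ackermann's coding. It exists iff $2^0_j$ does, and satisfaction in it is an elementary relation. A formula is \emph{pure} if it does not contain $\sss$.

\begin{lem}\label{reflection}
There is an elementary function $g$ for which $\EA$ proves the following. Let $p$ be a proof of contradiction from Infinity, instances of Separation in the language of $\Hinf$, and some pure sentences. If $|\VV_j|\ge g(p)$, then one of these pure sentences is false in $(\VV_j,\in,\Vb)$.
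\end{lem}
\begin{proof}
We reason in $\EA$. First replace $\Vb$ and $\sss$ by their graphs, writing $G$ for the graph of $\sss$. This is an elementary transformation of the proof. Instances of Separation remain such, and pure sentences keep their truth values in $\VV_j$. The new axiom that the graph of $\Vb$ defines a function is pure and true in $\VV_j$. Infinity, with the axiom that $G$ defines a function, becomes
\begin{enumerate}
\item[(I1)] $G(x,y)\land G(x',y')\to(x=x'\leftrightarrow y=y')$;
\item[(I2)] $\exists y\,G(x,y)$;
\item[(I3)] $\exists x\,G(x,y)\leftrightarrow\exists z\,(z\in y)$.
\end{enumerate}
The usual Hilbert calculi simulate each other in $\EA$, so we may choose one. Its primitives are $\lnot,\lor,\exists$. Its axioms are the tautologies, the equality axioms for atomic formulas, and $\varphi(y)\to\exists x\,\varphi(x)$. Its rules are modus ponens and the passage from $\varphi\to\psi$ to $\exists x\,\varphi\to\psi$, for $x$ not free in $\psi$. The last line of the proof is $\exists x\,\lnot x=x$.

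Let the transformed proof have $L$ symbols, and put $h=4L\cdot6^L$ and $t=2h$. Choose $g$ so that $g(p)>t^{4\cdot6^L}$. Let $N=|\VV_j|\ge g(p)$, and assume that all the pure axioms used are true in $\VV_j$. Let $m$ be greatest with $m^{6^L}<N$. Then $m\ge t^4$ and $N\le(m+1)^{6^L}$.

\smallskip
\emph{Assigning values.} The pigeons are the elements of $\VV_j$, and the holes are its non-empty elements. Let $\Gamma$ consist of all sentences obtained from subformulas of the proof by substituting elements of $\VV_j$ for the free variables. Then
\begin{equation}\label{gamma}
|\Gamma|\le LN^L\le N^{2L}\le(m+1)^{2L\cdot6^L}<m^h.
\end{equation}
The \emph{components} of $\varphi\lor\psi$ are $\varphi$ and $\psi$. The components of $\exists x\,\varphi(x)$ are the sentences $\varphi(a)$ for $a\in\VV_j$.

We construct matchings $\rho_0\subseteq\dots\subseteq\rho_L$ such that $\rho_i$ has $\ell_i=m^{6^{L-i}}$ free holes. Along with $\rho_i$ we assign a value $f_\varphi$ over $\rho_i$ to every $\varphi\in\Gamma$ of depth at most $i$, so that:
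\begin{enumerate}
\item if $\varphi$ is pure, $f_\varphi$ is constantly the truth value of $\varphi$ in $\VV_j$;
\item $f_{G(a,b)}(\alpha)$ is $1$ if $(a,b)\in\alpha$, is $0$ if $\alpha\cup\{(a,b)\}$ is not a matching, and is undefined otherwise;
\item $f_{\lnot\varphi}=1-f_\varphi$;
\item the value of a disjunction or an existential sentence is a join of the values of its components.
\end{enumerate}
Take any $\rho_0$ with $\ell_0$ free holes. Clauses 1 and 2 clearly define values, and clause 1 agrees with clauses 3 and 4. To pass from $i$ to $i+1$, apply Lemma \ref{switching} to the components of each impure disjunction or existential sentence of depth $i+1$. This is allowed because $\ell_i=\ell_{i+1}^6$ and $\ell_{i+1}\ge m\ge16t$. By \eqref{gamma} we have $|\Gamma|\,\ell_{i+1}^{-h}<1$, so one matching $\rho_{i+1}$ works for all these sentences. The earlier values are restricted to it.

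Put $\rho=\rho_L$. Call $\varphi\in\Gamma$ \emph{safe} if $f_\varphi(\alpha)=0$ for no $\alpha\supseteq\rho$. We show that every instance in $\Gamma$ of every line of the proof is safe. This is a contradiction, because the last line is pure and false.

\smallskip
\emph{Deciding sentences.} If $\varphi$ is not safe, then by (V2) it has value $0$ at an extension of $\rho$ by at most $t$ pairs. By (V3) we can \emph{decide} another sentence, that is, make its value defined, by adding at most $t$ further pairs. By (V1) earlier decisions persist. We can take $\log_2N+4L$ such steps, counting the first, because $\rho$ has $m$ free holes and
$$t\,(\log_2N+4L)\le t\,(6^L\cdot2\sqrt m+t)\le t^2\sqrt m/2\le m.$$
None of the arguments below takes more steps. By clauses 3 and 4, if a Boolean combination and all its Boolean parts are decided, their values obey the truth tables. In each case below we suppose that the instance in question has value $0$.

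\smallskip
\emph{Logic.} For a tautology or an equality axiom, deciding its at most $L$ Boolean parts gives a contradiction. For $\varphi(a)\to\exists x\,\varphi(x)$, deciding the two sides gives $\varphi(a)$ the value $1$ and $\exists x\,\varphi(x)$ the value $0$, against clause 4.

Suppose $\psi$ is obtained by modus ponens. Extend its instance to instances of the premises $\varphi$ and $\varphi\to\psi$, and decide them. They are safe, so both get the value $1$. This is impossible when $\psi$ has value $0$.

Suppose $\exists x\,\varphi\to\psi$ is obtained by the quantifier rule. After deciding the two sides, $\psi$ has value $0$ and, by clause 4, some $\varphi(a)$ has value $1$. Deciding $\varphi(a)\to\psi$ then gives it the value $0$. But it is an instance of the premise, hence safe.

\smallskip
\emph{Pure axioms and Infinity.} The pure axioms are safe by clause 1. For (I1), decide its Boolean parts. If both $G$-atoms have value $1$, both pairs lie in one matching, so the conclusion is true.

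For (I2), suppose $\exists y\,G(a,y)$ has value $0$. By adding at most one pair we cover the pigeon $a$. Then some $G(a,b)$ has value $1$, against clause 4.

For (I3) at $y=b$, decide its Boolean parts. If $b=\emptyset$, both sides have value $0$, since $\emptyset$ is not a hole. Otherwise the right side has value $1$. So has the left side, since we could cover the hole $b$ by adding at most one pair.

\smallskip
\emph{Separation.} Suppose that $\exists y\,\lnot\exists z\,\lnot\chi(y,z)$ has value $0$, where $\chi(y,z)$ is $z\in y\leftrightarrow z\in a\land\varphi(z)$. The set $a$ is a subset of $\VV_{j-1}$, so it has at most $\log_2N$ elements. Decide $\varphi(b)$ for every $b\in a$, and let $c$ be the set of those $b\in a$ for which the value is $1$. Then $c\in\VV_j$.

Decide $\exists z\,\lnot\chi(c,z)$. By clause 4 its negation cannot have value $1$, so it has value $1$ itself. Hence $\chi(c,b)$ has value $0$ for some $b$. Now decide the Boolean parts of $\chi(c,b)$, down to $b\in c$, $b\in a$ and $\varphi(b)$. By the choice of $c$, the two sides of the equivalence have the same value. So $\chi(c,b)$ has value $1$, a contradiction.

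\smallskip
The matchings, the tables of values and the sequence of all stages have codes bounded by an elementary function of $N$ and $L$. Thus the inductions on depth and on lines are bounded inductions.
\end{proof}

Let $\Hinf\cup\Hfin$ have the axioms of both theories. It has the same theorems as $\Hinf$, but shorter proofs.

\begin{thm}\label{main}
\mbox{}
\begin{enumerate}
\item $\EA\vdash\Con(\Hinf)$.
\item $\HH\vdash\NAT(\Conp(\Hinf))$, and even $\HH\vdash\NAT(\Conp(\Hinf\cup\Hfin))$.
\item $\HH\vdash\CRD(\Conp(\Hinf)^{-k})$ for some $k$.
\end{enumerate}
Thus $\Hinf$ is self-verifying for both $\NAT$ and $\CRD$.
\end{thm}
\begin{proof}
Reason in $\EA$ and let $p$ be a proof of contradiction in $\Hinf$. The first level with at least $g(p)$ elements has at most $2^{g(p)}$ elements, so it exists. It satisfies Extensionality and the defining axiom for $\Vb$, contrary to Lemma \ref{reflection}. This proves 1. By (P4) we get the first half of 2, and by Lemma \ref{transfer} we get 3.

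For the second half of 2, reason in $\EA$ and let $p\in2\mathcal{S}$ be a proof of contradiction in $\Hinf\cup\Hfin$. The level $\VV_{\lfloor p/2\rfloor}$ exists. If $\exists x\,\Nmb_n(x)$ occurs in $p$, then $n<\lfloor p/2\rfloor$ by our assumption on G\"odel numbers. So the larger of $\VV_{\lfloor p/2\rfloor}$ and the level used above satisfies all the pure axioms concerned, contrary to Lemma \ref{reflection}. Now apply (P4).
\end{proof}

Let $\Hinf{\restriction}n$ consist of the axioms of $\Hinf$ with G\"odel numbers at most $n$. Its proof predicate is that of $\Hinf$ with this restriction added.

\begin{cor}\label{finite}
For all large $n$, the finite theory $\Hinf{\restriction}n$ has no finite models, proves all the sentences $\exists x\,\Nmb_i(x)$, and proves both $\NAT(\Conp(\Hinf{\restriction}n))$ and $\CRD(\Conp(\Hinf{\restriction}n)^{-k})$.
\end{cor}
\begin{proof}
Take $n$ large enough to cover the axioms used in Lemma \ref{contains}, in Theorem \ref{main}, and in the proofs that $\NAT$ and $\CRD$ are number systems. The consistency statement for $\Hinf$ implies the one for $\Hinf{\restriction}n$.
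\end{proof}

As with Willard's systems, we can also add arbitrary true $\Pi_1$ information, such as the consistency of $\mathsf{ZFC}$.

\begin{cor}
Let $\pi$ be a true $\Pp$ sentence and let $I$ be $\NAT$ or $\CRD$. Then $\Hinf+I(\pi)$ is consistent and self-verifying for $I$.
\end{cor}
\begin{proof}
Provably in $\EA$, the $I$-numbers of any level $\VV_j$ are isomorphic to an initial segment of the natural numbers. For ordinals this follows from the recursion equations, and for cardinals from (P2). So $\EA+\pi$ proves that every $\VV_j$ satisfies $I(\pi)$. By Lemma \ref{reflection}, $\EA\vdash\pi\to\Con(\Hinf+I(\pi))$. Apply Lemma \ref{transfer}.
\end{proof}

\section{Theories with non-G\"odelian extensions}
\subsection{The characterization}
Let $T$ be any theory with a number system $I$. We omit $I$ when writing arithmetical sentences in $T$. An \emph{extension} of $T$ is a theory, possibly in a larger language, whose axioms include those of $T$; it has the same number system. We call $T$ \emph{slow} for $I$ if there is $c_0$ such that, for all $n$ and $n'$,
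$$\EE_{n'}\text{ has a $T$-proof with G\"odel number at most }2^0_n\quad\Longrightarrow\quad n'\le n+c_0.$$
An elementary translation of proofs changes $c_0$ only by a constant. In particular, slowness of a finitely axiomatized theory does not depend on the choice of the finite axiomatization.

\begin{thm}\label{characterization}
The following are equivalent:
\begin{enumerate}
\item $T$ is slow;
\item for some true $\Pp$ sentence $\pi$, the theory $T+\pi$ is consistent and self-verifying;
\item some consistent extension of $T$ is self-verifying.
\end{enumerate}
\end{thm}
\begin{proof}
We use the same form of diagonalization twice. If $e$ is the G\"odel number of a $\Dp$ formula $\eta(u,v,x)$, put
$$\varphi_{e,c}:=\forall u,v,x\,\bigl(\nu_e(u)\land\nu_c(v)\to\lnot\eta(u,v,x)\bigr),\qquad\gamma_{e,c}:=(\varphi_{e,c})^{-c}.$$
For every elementary relation $R(u,v,m)$ there are a number $d$ and a $\Dp$ formula $\eta$ such that
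\begin{equation}\label{eta}
\EA\vdash\eta(u,v,x)\leftrightarrow\exists m\,\bigl(u,v\le m\land x=2^m_d\land R(u,v,m)\bigr).
\end{equation}
Indeed, write $R$ as a bounded formula and choose $d$ so that $2^m_d$ bounds the values of all its terms when $u,v\le m$. Then the terms can be eliminated by quantifiers bounded by $x$.

\smallskip
$1\Rightarrow2$. Let $R(u,v,m)$ say that $m$ has the form $2^0_n$ and that $\lnot\gamma_{u,v}$ has a $T$-proof with G\"odel number at most $m$. Take $\eta$ as in \eqref{eta}, and let $e$ be its G\"odel number.

Fix $c$. If $T+\gamma_{e,c}$ is inconsistent, then $T\vdash\lnot\gamma_{e,c}$, so $\eta(e,c,x)$ holds for some $x$. This argument shows that $\EA\vdash\varphi_{e,c}\to\Con(T+\gamma_{e,c})$. By Lemma \ref{transfer}, the theory $T+\gamma_{e,c}$ is self-verifying.

It remains to find $c$ with $T\nvdash\lnot\gamma_{e,c}$. For such $c$ the theory $T+\gamma_{e,c}$ is consistent, and $\gamma_{e,c}$ is true by the choice of $R$, so we can take $\pi=\gamma_{e,c}$.

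Suppose $T\vdash\lnot\gamma_{e,c}$. Let $m=2^0_n$ be least such that $e,c\le m$ and $R(e,c,m)$. Then $\eta(e,c,i)$ is false for all $i<m$. By Lemma \ref{completeness}(a,b),
$$\BB\vdash\nu_e(u)\land\nu_c(v)\land\eta(u,v,x)\to(\exists y\le x)\,\nu_m(y).$$
A counterexample $x$ to $\gamma_{e,c}$ satisfies $\Ex_c(x)$. So Lemma \ref{completeness}(c,d) gives
$$\BB\vdash\lnot\gamma_{e,c}\to\EE_{n+c}.$$
Since $e,c\le m$, this proof is bounded by an elementary function of $m$ that does not depend on $c$. Translate it into $T$ and combine it with the $T$-proof of $\lnot\gamma_{e,c}$, whose number is at most $m$. We obtain a $T$-proof of $\EE_{n+c}$ with G\"odel number at most $2^m_b=2^0_{n+b}$, where $b$ does not depend on $c$. Slowness gives $c\le b+c_0$. Hence any $c>b+c_0$ is as required.

\smallskip
$2\Rightarrow3$ is trivial.

\smallskip
$3\Rightarrow1$. Let $U$ be a consistent self-verifying extension of $T$. Every $T$-proof is a $U$-proof, so it suffices to show that $U$ is slow. Now let $R(u,v,m)$ say that $m$ has the form $2^0_n$ and that there are two $U$-proofs with G\"odel numbers at most $m$: one of $\gamma_{u,v}$, and one of $\EE_{n'}$ for some $n'\ge n+2v$. Take $d$ and $\eta$ as in \eqref{eta}, and let $e$ be the G\"odel number of $\eta$. We claim that
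\begin{equation}\label{claim}
\EA\vdash\forall c,x\,\bigl(c\ge d\land\eta(e,c,x)\to\lnot\Con(U)\bigr).
\end{equation}
Reason in $\EA$, and suppose $c\ge d$ and $\eta(e,c,x)$. Then $x=2^0_{n+d}$, where $U$ proves $\gamma_{e,c}$ and $\EE_{n'}$ for some $n'\ge n+2c$. Hence $U\vdash\EE_{n+d+c}$. By Lemma \ref{completeness}(c), $U$ proves that the number $x$ exists and satisfies $\Ex_c$. Since $e,c\le x$, the same holds for $e$ and $c$ by Lemma \ref{completeness}(d). By Lemma \ref{completeness}(b), $U$ proves that these three numbers satisfy $\eta$. Thus $U\vdash\lnot\gamma_{e,c}$, and $U$ is inconsistent. This proves \eqref{claim}.

So in $\EA$ the sentence $\Conp(U)$ implies the $\Pp$ sentence
$$\psi:=\forall u,v,x\,\bigl(\nu_e(u)\land(\exists w\le v)\,\nu_d(w)\to\lnot\eta(u,v,x)\bigr).$$
Since $U$ is self-verifying, Lemma \ref{transfer} gives $U\vdash\psi^{-l}$ for some $l$. Fix $c\ge\max(l,d)$. Then $\psi^{-l}$ implies $\gamma_{e,c}$ over $\BB$, so $\gamma_{e,c}$ has a $U$-proof $p$.

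Suppose $U$ is not slow. Then there are pairs $n,n'$ with $n'-n$ arbitrarily large such that $\EE_{n'}$ has a proof with number at most $2^0_n$. Each $n$ admits only finitely many such proofs. So there is such a pair with $n'\ge n+2c$ and $p,e,c\le2^0_n$. Then $\eta(e,c,2^0_{n+d})$ is true, and by \eqref{claim} the theory $U$ is inconsistent, a contradiction.
\end{proof}

\subsection{Theories that are not slow}\label{examples}
By Theorems \ref{main} and \ref{characterization}, $\Hinf$ is slow for both of its number systems, and $\Hfin$ is slow for $\NAT$. On the other hand, a theory is not slow if it has proofs of the sentences $\EE_n$ bounded by an elementary function of $n$. Indeed, for any $b$ and $c$ we have $2^n_b\le2^0_{n-c}$ for all large $n$.

\begin{cor}\label{Hfin_fails}
No consistent extension of $\Hfin$ is self-verifying for $\CRD$. In particular, $\Hfin\nvdash\CRD(\Conp(\Hfin)^{-k})$ for every $k$.
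\end{cor}
\begin{proof}
By Lemma \ref{set_transfer} there is $r'$ for which $\HH$ proves the following. For finite ordinals $\alpha\in\VV^{-r'}$, the cardinals $|\Vb(\alpha)|$ are $\CRD$-numbers, they start with $0$, and $|\Vb(\alpha+1)|=2^{|\Vb(\alpha)|}$ whenever $\alpha+1\in\VV^{-r'}$. Applying this $n$ times, we derive $\EE_n$ from the axiom $\exists x\,\Nmb_{n+r'}(x)$ by a proof that is elementary in $n$. So $\Hfin$ is not slow for $\CRD$.
\end{proof}

This does not conflict with Lemma \ref{contains}. The sentences $\exists x\,\Nmb_n(x)$ are theorems of $\Hinf$ but not axioms, and their proofs there have non-elementary size.

A \emph{cut} is a definable initial segment of the numbers that contains $0$ and in which every element has a successor. The next proposition recovers the Pudl\'ak--Solovay form of G2 for our number systems. Its proof is Solovay's shortening of cuts.

\begin{prop}\label{cut}
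If $T$ proves that some formula defines a cut, then $T$ is not slow.
\end{prop}
\begin{proof}
Let $J_0$ be the cut. Let $J_{i+1}$ consist of those $x$ for which $2^x$ exists and, for every $y\in J_i$, the sum $y+2^x$ exists and lies in $J_i$. If $J_i$ is a cut, then so is $J_{i+1}$. It contains $0$, it is downward closed by monotonicity, and it is closed under successor because $x<2^x$ and $y+2^{x+1}=(y+2^x)+2^x$. Also $x\in J_{i+1}$ implies $2^x\in J_i$. Starting from $0\in J_n$ we obtain $\EE_n$. The formulas $J_i$ and the whole proof are elementary in $n$.
\end{proof}

In particular, $\Hinf$ does not prove that every finite ordinal has a successor. It also matters that $\sss$ acts on the whole universe. The same axiom on a domain of logarithmic size brings G2 back.

\begin{prop}\label{theta}
Suppose $T$ proves that $1$ exists and that a definable function $\theta$ maps the powers of two injectively to powers of two other than $1$. Then no consistent extension of $T$ is self-verifying.
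\end{prop}
\begin{proof}
We define a cut in $T$. If there is no greatest number, take all numbers. Otherwise there is a greatest power of two, say $2^e$. The equation $\theta(2^i)=2^{f(i)+1}$ defines an injection $f\colon[0,e]\to[0,e)$.

View the numbers below $2^e$ as subsets of $[0,e)$. Call such a set $Y$ a \emph{chain} if each of its elements is $f(i)$ for some $i\in Y\cup\{e\}$, and $f(i_0)\notin Y$ for some $i_0\in Y\cup\{e\}$. The empty set is a chain. If $Y$ is a chain, then $Y'=Y\cup\{f(i_0)\}$ has a larger code, and it is again a chain. Indeed, every element of $Y'$ lies in the image of $Y\cup\{e\}$, while $f(i_0)\notin Y\cup\{e\}$. So $f(f(i_0))\notin Y'$ by injectivity.

Hence the numbers bounded by the code of some chain form a cut. Apply Proposition \ref{cut} and Theorem \ref{characterization}.
\end{proof}

\begin{rem}
Willard's conjecturally consistent system \cite{Wil16} is built around an operation $\theta$ of this kind, so Proposition \ref{theta} appears to rule it out. We have not matched every detail of his formalism with ours, and we do not claim this as a theorem.
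\end{rem}

\begin{rem}
Two questions remain. We have not determined how many levels below the top are needed in Theorem \ref{main}(3). We also do not know whether $\HH$ with a pairing function on the universe is slow for $\NAT$. Our method would need a lower bound for bounded-depth proofs of the weak pigeonhole principle \cite{PWW88}, and to our knowledge no suitable bound has been proved.
\end{rem}

\appendix
\section{$\Hinf$ and Robinson's arithmetics $\mathsf{R}$ and $\mathsf{Q}$}
The theory $\Hfin$ is mutually interpretable with Robinson's arithmetic $\mathsf{R}$ \cite[Appendix~A]{Pak19}. The theory $\Hinf$ lies strictly higher. It interprets $\mathsf{R}$ by Lemma \ref{contains}. It is not interpretable in $\mathsf{R}$, since every finite subtheory of $\mathsf{R}$ has a finite model and the axiom of Infinity has none.

Still, $\Hinf$ does not interpret $\mathsf{Q}$. An interpretation would give $\EA\vdash\Con(\Hinf)\to\Con(\mathsf{Q})$, and hence $\EA\vdash\Con(\mathsf{Q})$ by Theorem \ref{main}. Wilkie and Paris \cite{WP87} proved that $\EA\nvdash\Con(\mathsf{Q})$.

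\end{document}
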